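\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HomLie}{HomLie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sl}{\mathsf{sl}}

\begin{document}

\title{Hom-Lie structures on Kac--Moody algebras via root spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in all types, of the theorem of Makhlouf and
Zusmanovich describing Hom-Lie structures on affine Kac--Moody algebras, and
extend it to all indecomposable Kac--Moody algebras other than $\Sl(2)$.
\end{abstract}

\maketitle

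\section*{Introduction}

Hom-Lie algebras were introduced by Hartwig, Larsson and Silvestrov \cite{hls}
as a framework for $q$-deformations of the Witt and Virasoro algebras. They are
obtained by twisting the Jacobi identity with a linear map, and one may ask
which twists a given Lie bracket admits.

A \emph{Hom-Lie structure} on a Lie algebra $L$ is a linear map
$\varphi: L \to L$ satisfying the \emph{Hom-Jacobi identity}
\begin{equation}\label{eq-hj}
[[x,y],\varphi(z)] + [[z,x],\varphi(y)] + [[y,z],\varphi(x)] = 0
\end{equation}
for all $x,y,z \in L$. These maps form a vector space $\HomLie(L)$. It contains
the identity map, as well as the \emph{central} Hom-Lie structures, that is,
all linear maps from $L$ to its center. A Hom-Lie structure which is an
endomorphism of the Lie algebra $L$ is called \emph{multiplicative}.

Hom-Lie structures are known for semisimple complex Lie algebras (\cite{jl},
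\cite{xjl}), for simple graded Lie algebras of finite growth (\cite{xl}), and
for finite-dimensional simple Lie algebras over algebraically closed fields of
characteristic $p>3$ (\cite{szz}). The question for Kac--Moody algebras was
posed in \cite{comp}. Makhlouf and Zusmanovich answered it in the affine case:
every Hom-Lie structure is the sum of a scalar map and a central one
(\cite[Theorem 3]{mz}). Their proof, the only one known to us, goes through the
loop realization. In the untwisted case it rests on a description of Hom-Lie
structures on current algebras. The twisted case needs a separate argument,
which uses the description for finite-dimensional simple algebras and the list
of possible gradings. In both cases the derivation and then the center are
adjoined in further steps.

Here we obtain this theorem directly from the root space decomposition. No
earlier result on Hom-Lie structures is used, and no types are distinguished.
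The proof applies one observation three times: an element commuting with all
root spaces whose roots lie off a given line is central.

The closest earlier arguments are finite-dimensional. Writing \eqref{eq-hj} for
triples containing one or two elements of a Cartan subalgebra is the method of
the first proof of \cite[Theorem 1]{mz}, which in turn credits \cite{jl}; see
also \cite{gd}. Sun, Zhang and Zhu refined this method in
\cite[Theorem 3.3]{szz}. The comparison of two hyperplanes in our
Proposition \ref{prop-cartan}, and the comparison of eigenvalues in our
Proposition \ref{prop-scalar}, both occur in their proof. They reduce to
homogeneous maps and examine the possible weights in turn, using that root
spaces are one-dimensional. The observation above replaces that analysis, and is
insensitive to imaginary roots and to root multiplicities.

The paper is organized as follows. In \S \ref{sec-cent} we list the facts about
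Kac--Moody algebras that we need, and prove the observation on centralizers. In
\S \ref{sec-aff} we prove the theorem of Makhlouf and Zusmanovich
(Theorem \ref{th-main}); the proof is valid for all symmetrizable matrices. In
\S \ref{sec-arb}, which is not needed for the affine case, we remove the
assumption of symmetrizability. To our knowledge, the result is new for algebras
of indefinite type.

\section{Centralizers of root spaces}\label{sec-cent}

The ground field is $\C$. Throughout, $A = (a_{ij})$ is an indecomposable
generalized Cartan matrix of size $n \ge 2$, and $\g = \g(A)$ is the Kac--Moody
algebra as defined in \cite[\S 1.3]{kac}. The affine algebras of \cite{mz},
that is, untwisted or twisted loop algebras extended by a central element and
the Euler derivation, are the algebras $\g(A)$ with $A$ of affine type
(\cite[Theorems 7.4, 8.3 and 8.5]{kac}). Matrices of affine type have size at
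least $2$ and are symmetrizable (\cite[Lemma 4.6]{kac}).

The algebra $\g$ has the root space decomposition
$\g = \h \oplus \bigoplus_{\alpha \in R} \g_\alpha$ with respect to the abelian
subalgebra $\h = \g_0$, where $R = -R \subset \h^* \setminus \{0\}$. The simple
roots $\alpha_1, \dots, \alpha_n$ are linearly independent, and the Chevalley
generators $e_i \in \g_{\alpha_i}$, $f_i \in \g_{-\alpha_i}$ satisfy
$[e_i,f_j] = \delta_{ij} h_i$, where $h_i \in \h$ and $\alpha_j(h_i) = a_{ij}$.
We use three standard facts.

\begin{enumerate}[\upshape(i)]
\item
An element of $\g_\sigma$, $\sigma \in R$, commuting with all $e_i$ and $f_i$
is zero (\cite[Lemma 1.5]{kac}).
\item
The center of $\g$ is $Z = \bigcap_{i} \Ker \alpha_i \subseteq \h$
(\cite[Proposition 1.6]{kac}).
\item
If $A$ is symmetrizable, then an element of $\g_\sigma$, $\sigma \in R$,
commuting with $\g_{-\sigma}$ is zero. Indeed, by \cite[Theorem 2.2]{kac}, the
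bracket $\g_\sigma \times \g_{-\sigma} \to \h$ is a nondegenerate pairing
multiplied by a fixed nonzero element of $\h$.
\end{enumerate}

Indices $i \ne j$ are called \emph{adjacent} if $a_{ij} \ne 0$, or,
equivalently, $a_{ji} \ne 0$. As $A$ is indecomposable, the resulting graph is
connected, and as $n \ge 2$, each index has an adjacent one. For $i \ne j$ the
Jacobi identity gives
\begin{equation}\label{eq-adj}
[[e_i,e_j],f_j] = -a_{ji} e_i , \qquad [[f_i,f_j],e_j] = -a_{ji} f_i .
\end{equation}
In particular, $\alpha_i + \alpha_j$ is a root whenever $i$ and $j$ are
adjacent.

\begin{lemma}\label{lemma-cent}
Let $\gamma \in R$. If $u \in \g$ commutes with $\g_\alpha$ for every root
$\alpha \notin \C\gamma$, then $u \in Z$.
\end{lemma}

\begin{proof}
We claim that $u$ commutes with each $e_i$ and $f_i$. If
$\alpha_i \notin \C\gamma$, this is part of the hypothesis. If
$\alpha_i \in \C\gamma$, pick $j$ adjacent to $i$. Neither $\alpha_j$ nor
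$\alpha_i + \alpha_j$ lies in $\C\gamma$, so $u$ commutes with $e_j$, $f_j$,
$[e_i,e_j]$ and $[f_i,f_j]$, and the claim follows from \eqref{eq-adj}.

Since $e_i$ and $f_i$ are homogeneous, they commute also with each component of
$u$ in the root space decomposition. Hence $u \in \h$ by (i). Now
$\alpha_i(u) e_i = [u,e_i] = 0$ for all $i$, so $u \in Z$ by (ii).
\end{proof}

\section{Affine and symmetrizable Kac--Moody algebras}\label{sec-aff}

Let $\varphi$ be a Hom-Lie structure on $\g$. For $h \in \h$,
$x \in \g_\alpha$ and $y \in \g_\beta$, where $\alpha,\beta \in R \cup \{0\}$,
the identity \eqref{eq-hj} for the triple $x,y,h$ reads
\begin{equation}\label{eq-basic}
[\varphi(h),[x,y]] = \alpha(h) [x,\varphi(y)] + \beta(h) [\varphi(x),y] .
\end{equation}
Take here $\alpha \in R$, $\beta = 0$, $h \in \Ker \alpha$, and $y \in \h$ with
$\alpha(y) = 1$. Then the right-hand side vanishes and $[x,y] = -x$. Thus
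\begin{equation}\label{eq-ker}
[\varphi(\Ker \alpha), \g_\alpha] = 0 \quad \text{for all } \alpha \in R .
\end{equation}

\begin{proposition}\label{prop-cartan}
If $A$ is symmetrizable, then $\varphi(\h) \subseteq \h$.
\end{proposition}

\begin{proof}
Fix $\sigma \in R$, and for $h \in \h$ let $\varphi_\sigma(h)$ be the component
of $\varphi(h)$ in $\g_\sigma$. Taking components of weight $\sigma + \alpha$ in
\eqref{eq-ker}, we get
\begin{equation}\label{eq-comp}
[\varphi_\sigma(\Ker \alpha), \g_\alpha] = 0
\quad \text{for all } \alpha \in R .
\end{equation}
For $\alpha = -\sigma$ this gives $\varphi_\sigma(\Ker \sigma) = 0$, by (iii).
For a root $\alpha \notin \C\sigma$ we have $\h = \Ker \sigma + \Ker \alpha$, so
$\varphi_\sigma(\h) = \varphi_\sigma(\Ker \alpha)$, and this space commutes with
$\g_\alpha$ by \eqref{eq-comp}. Lemma \ref{lemma-cent} yields
$\varphi_\sigma(\h) \subseteq Z \cap \g_\sigma = 0$.
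\end{proof}

\begin{proposition}\label{prop-scalar}
If $\varphi(\h) \subseteq \h$, then there is $\lambda \in \C$ such that
$\varphi - \lambda \id_\g$ is a central Hom-Lie structure.
\end{proposition}

\begin{proof}
By \eqref{eq-ker}, for each root $\alpha$ the linear form
$\alpha \circ \varphi$ on $\h$ vanishes on $\Ker \alpha$, so it equals
$\lambda_\alpha \alpha$ for some $\lambda_\alpha \in \C$. For adjacent $i$ and
$j$ we obtain
$$
\lambda_{\alpha_i} \alpha_i + \lambda_{\alpha_j} \alpha_j =
\lambda_{\alpha_i + \alpha_j} (\alpha_i + \alpha_j) ,
$$
whence $\lambda_{\alpha_i} = \lambda_{\alpha_j}$. By connectedness, all
$\lambda_{\alpha_i}$ have the same value $\lambda$. The Hom-Lie structure
$\psi = \varphi - \lambda \id_\g$ then maps $\h$ into
$\bigcap_i \Ker \alpha_i = Z$.

Now write \eqref{eq-basic} for $\psi$; its left-hand side is zero. Given roots
$\beta$ and $\alpha \notin \C\beta$, choose $h \in \h$ with $\alpha(h) = 1$ and
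$\beta(h) = 0$. We get $[\g_\alpha, \psi(\g_\beta)] = 0$. By
Lemma \ref{lemma-cent}, $\psi(\g_\beta) \subseteq Z$ for every $\beta \in R$,
and so $\psi(\g) \subseteq Z$.
\end{proof}

Since the identity map and the central maps satisfy \eqref{eq-hj},
Propositions \ref{prop-cartan} and \ref{prop-scalar} together prove the main
result.

\begin{theorem}\label{th-main}
Let $\g$ be an affine Kac--Moody algebra, untwisted or twisted, or, more
generally, the Kac--Moody algebra of an indecomposable symmetrizable generalized
Cartan matrix of size at least $2$. Then
$$
\HomLie(\g) = \C \id_\g \oplus \Hom(\g,Z) .
$$
\end{theorem}

It is the center that makes the affine case short. If $\sigma$ is an imaginary
root of an affine algebra, then $[\g_\sigma,\g_{-\sigma}] = Z$, so (iii) is lost
on passing to the quotient $\g/Z$, where the computations of \cite{mz} take
place. For matrices of finite type $Z = 0$, and Theorem \ref{th-main} recovers
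the result of \cite{xjl} that a finite-dimensional simple complex Lie algebra
other than $\Sl(2)$ has only scalar Hom-Lie structures.

\section{Arbitrary Kac--Moody algebras}\label{sec-arb}

Symmetrizability was used above only once, to find a hyperplane of $\h$ on which
$\varphi_\sigma$ vanishes. In its absence, a simple root provides such a
hyperplane.

\begin{theorem}\label{th-all}
The equality $\HomLie(\g) = \C \id_\g \oplus \Hom(\g,Z)$ holds for every
indecomposable generalized Cartan matrix $A$ of size at least $2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th-main}, we may assume that $A$ is not symmetrizable. Then $A$
is of indefinite type (\cite[Lemma 4.6]{kac}), so $Ak \ne 0$ for every nonzero
column $k$ with nonnegative entries (\cite[Theorem 4.3]{kac}).

Let $\varphi \in \HomLie(\g)$ and $\sigma \in R$. We have
$\sigma = \pm \sum_j k_j \alpha_j$ for such a column $k$, so
$\sigma(h_i) = \pm (Ak)_i \ne 0$ for some $i$. The equality \eqref{eq-comp} does
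not depend on symmetrizability. Applied to $\alpha = \pm \alpha_i$, it shows
that $\varphi_\sigma(\Ker \alpha_i)$ commutes with $e_i$ and $f_i$, and hence
with $h_i$. But $h_i$ acts on $\g_\sigma$ by the nonzero scalar $\sigma(h_i)$,
so $\varphi_\sigma(\Ker \alpha_i) = 0$.

For any root $\alpha \notin \C\alpha_i$ we have
$\h = \Ker \alpha_i + \Ker \alpha$, so
$\varphi_\sigma(\h) = \varphi_\sigma(\Ker \alpha)$ commutes with $\g_\alpha$. By
Lemma \ref{lemma-cent}, $\varphi_\sigma(\h) \subseteq Z \cap \g_\sigma = 0$.
Thus $\varphi(\h) \subseteq \h$, and Proposition \ref{prop-scalar} applies.
\end{proof}

The restriction on the size cannot be dropped, as $\HomLie(\Sl(2))$ has
dimension $6$ (see, for example, \cite[Proposition 1]{mz}).

Finally, the description of multiplicative structures given in \cite[\S 5]{mz}
for affine algebras carries over to this generality.

\begin{corollary}
For $\g$ as in Theorem \ref{th-all}, the multiplicative Hom-Lie structures are
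exactly the maps $\psi$ and $\id_\g + \psi$, where $\psi: \g \to Z$ is a linear
map vanishing on $[\g,\g]$.
\end{corollary}

\begin{proof}
The map $\lambda \id_\g + \psi$, where $\psi \in \Hom(\g,Z)$, is a homomorphism
if and only if $\psi(w) = (\lambda^2 - \lambda) w$ for all $w \in [\g,\g]$. As
$e_1$ lies in $[\g,\g]$ and is not central, this is equivalent to
$\lambda \in \{0,1\}$ and $\psi([\g,\g]) = 0$.
\end{proof}

\end{document}
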